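# LEFT–RIGHT INTERFERENCE IN SINGLE TOP QUARK PRODUCTION TO ALL ORDERS IN THE BOTTOM MASS LOGARITHM

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A $(V+A)$ term in the $Wtb$ coupling interferes with the Standard Model amplitude only through the bottom quark mass. In t-channel single top production, this interference is absent from higher-order calculations with a massless $b$ and has been evaluated only at tree level. We show that it factorizes, and that its dominant part is governed by a twist-three quark–gluon–quark correlation in the proton. We derive the evolution equation of this correlation, including a source term from gluons, and sum the leading logarithms of the bottom mass to all orders. The result also covers the dipole couplings. We check it against an exact calculation of $W$-gluon fusion, estimate the interference to be about two thirds of its tree level value, and give the effect on $V_{tb}$.

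## 1. Introduction

Heinson, Belyaev and Boos [1] calculated single top production with a right-handed coupling of relative strength $A_r$, and used it to find the sensitivity to $V_{tb}$. For the dominant t-channel process the dependence is

$$\sigma=\sigma_{\rm SM}\,|V_{tb}|^2\left(1+\kappa\,{\rm Re}A_r+\kappa_2|A_r|^2\right).\tag{1}$$

Since then $\sigma_{\rm SM}$ has been calculated at next-to-next-to-leading order [2], and anomalous couplings have been included at next-to-leading order [3]. These calculations sum the logarithms of $m_t/m_b$ into a $b$ quark density, but they set $m_b=0$ in the hard process, which forces $\kappa=0$.

The linear term is not negligible. At tree level, Aguilar-Saavedra [4] found $\kappa=-0.117$ for $t\bar bj$ and $-0.126$ for $\bar tbj$ production at the LHC, with $p_T^b>10$ GeV. This is comparable to the quadratic term at the direct CMS limit of 0.16 on the right-handed coupling [5]. It is also far larger than the value for $ub\to dt$ with a massive $b$. We know of no calculation of $\kappa$ beyond tree level.

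We obtain the terms $m_b\,\alpha_s^n\ln^n(m_t^2/m_b^2)$ for every $n$. The main results are the cross section (6), the evolution equation (9) and the solution (13).

We use the twist-three methods of Refs. [6,7]. The evolution kernel of the chiral-odd quark–gluon–quark operators is known [8–11], as is their mixing with the mass times a quark operator [9,10]. Those papers do not include mixing with the mass times a gluon operator. We derive it here, and it drives the whole effect.

## 2. Single Top Cross Section at Order $m_b$

### *2.1 Process and Couplings*

We consider $u(k_1)+p(P)\to d(k_2)+t+X$, with $q=k_1-k_2$ and $Q^2=-q^2$. We write $M=m_t$, $m=m_b(\mu)$, $a_s=\alpha_s/2\pi$ and $\bar x=1-x$. The light quark current is $j^\mu=\bar u(k_2)\gamma^\mu P_Lu(k_1)$. Contracted with it, the $Wtb$ vertex is

$$\Gamma=\not{j}\,V+\frac{\not{j}\not{q}}{m_W}\,G,\qquad V=V_LP_L+V_RP_R,\qquad G=g_RP_L+g_LP_R .$$

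These are the couplings of Ref. [4], up to a complex conjugation that has no effect below. Equation (1) corresponds to $V_L=V_{tb}$, $V_R=A_rV_{tb}$ and $G=0$.

We make three standard assumptions:

1. The light-cone operator product expansion applies to the heavy quark line.
2. Gluon exchange between the two quark lines is omitted. By color conservation it does not contribute through next-to-leading order.
3. The bottom content of the proton is generated perturbatively.

### *2.2 Calculation Details*

Choose a frame in which $P$ and $q$ have no transverse components, and a null vector $n$ with $n\cdot P=1$. We use the gauge $n\cdot A=0$ with the principal value prescription. Split the bottom field as $b=\chi+\eta$, with $\not{P}\chi=\not{n}\eta=0$. For momentum fraction $x$, the Dirac equation gives

$$\eta=\frac{\not{n}}{2x}\left(m-i\not{\partial}_\perp-g_s\not{A}_\perp\right)\chi .\tag{2}$$

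An interference between left- and right-handed $b$ quarks requires either a factor $m$ or a chiral-odd operator. The leading operators are therefore $m$ times a twist-two operator, and the chiral-odd operators of twist three. Only those containing $b$ fields have tree level coefficients.

Let brackets denote spin-averaged proton matrix elements, Fourier transformed along $n$, with fraction $x$ carried by $\bar\chi$. Parity and rotational invariance give

$$\langle\chi\bar\chi\rangle=\tfrac12\not{P}f(x),\qquad \langle g_sA_\perp^\alpha\chi\bar\chi\rangle=-\tfrac14\gamma_\perp^\alpha\not{P}\,h(x),\qquad h(x)=\int dx'\,T(x,x').\tag{3}$$

Here $f$ is the $b$ quark density, and $x'$ is the fraction carried by $\chi$ in the second correlator. The function $T$ is real and antisymmetric [10]. The matrix element with $\partial_\perp$ in place of $A_\perp$ is odd under time reversal and vanishes, so no expansion in transverse momentum is needed.

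Equations (2) and (3) give

$$\langle b\bar b\rangle=\frac{x\not{P}f+e}{2x},\qquad e=mf+h .\tag{4}$$

Our $e$ is the distribution of Jaffe and Ji [7] multiplied by $x$ and by the proton mass.

At the same order, the transverse gluon can be absorbed by the top quark. If the gluon has momentum $yP$, the top propagator is $(\not{p}_t-y\not{P}+M)/(-2yP\cdot q)$. Since $\bar u(p_t)\not{A}_\perp(\not{p}_t+M)=0$, the fraction $y$ cancels. The amplitude $\bar u\,\Gamma b$ thus acquires the term

$$-\frac{\bar u\,g_s\not{A}_\perp\not{P}\,\Gamma\chi}{2P\cdot q},$$

which depends on $T$ only through $h$. We insert (3) and use

$$\gamma_{\perp\alpha}\not{P}\,\Gamma\gamma_\perp^\alpha\not{P}=4(j\cdot P)\not{P}V .$$

The dipole part of $\Gamma$ drops out of this identity because $\gamma_{\perp\alpha}\gamma_\perp^\beta\gamma_\perp^\alpha=0$.

The top mass shell fixes $x=\xi\equiv(Q^2+M^2)/(2P\cdot q)$. Put $k=\xi P$, $p_t=k+q$, $\hat s=(k+k_1)^2$ and $\hat u=(k-k_2)^2$. Then

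$$\frac{d\sigma}{d\xi\,dQ^2}=\frac{g_W^4|V_{ud}|^2}{64\pi\hat s^2(Q^2+m_W^2)^2}\,B,$$

$$4B={\rm Tr}\!\left[\bar\Gamma(\not{p}_t+M)\Gamma(\not{k}f+e)\right]+\frac{2h}{k\cdot q}\,{\rm Re}\left\{(j\cdot k)\,{\rm Tr}\!\left[\bar\Gamma(\not{p}_t+M)\not{k}V\right]\right\}.\tag{5}$$

This is to be folded with the light quark density.

### *2.3 Cross Section*

The traces follow from

$$j\cdot j^*=-2Q^2,\qquad |j\cdot k|^2=-\hat s\hat u,\qquad \not{q}\not{j}^*\not{q}=Q^2\not{j}^*,\qquad {\rm Tr}[\not{a}\not{j}^*\not{c}\not{j}P_L]=16(k_1\cdot a)(k_2\cdot c),$$

with $k_1\leftrightarrow k_2$ in the last identity for $P_R$.

The term with $\not{k}f$ is the usual massless result. Its vector coupling part is $f\,[\,|V_L|^2\hat s(\hat s-M^2)+|V_R|^2\hat u(\hat u-M^2)]$. With $Y=-\hat s\hat u/(Q^2+M^2)$, the terms linear in the bottom mass are

$$\boxed{\begin{aligned}B_1={}&2\,{\rm Re}(V_LV_R^*)\,M\left[2Yh-Q^2e\right]+2\,{\rm Re}(g_Lg_R^*)\,\frac{MQ^4}{m_W^2}\,e\\&+2\,{\rm Re}(V_Lg_L^*)\,\frac{Q^2}{m_W}\left[Yh-(\hat s-M^2)e\right]\\&+2\,{\rm Re}(V_Rg_R^*)\,\frac{Q^2}{m_W}\left[Yh-(\hat u-M^2)e\right].\end{aligned}}\tag{6}$$

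For a light antiquark, exchange $\hat s$ and $\hat u$. Antitop production follows by CP. All distributions and couplings are evaluated at $\mu\sim M$, where the coefficients contain no large logarithms.

Treating the $b$ as a free massive parton amounts to setting $h=0$. The next section shows that $h$ is in fact as large as $mf$. Its coefficient $Y$ grows like $\hat s^2$, while the $W$ propagator keeps $Q^2$ near $m_W^2$. The term $Yh$ therefore dominates.

## 3. Evolution of the Quark–Gluon Correlation

### *3.1 Source Terms*

At tree level $T$ vanishes in a one-gluon state and in a one-quark state. Its one-loop ultraviolet logarithms in these states therefore give its mixing with $m$ times the twist-two operators. We calculate $f$ and $e$ from the cut diagrams and use $h=e-mf$. Let $p$ be the target momentum, $l$ the cut momentum, and $p_b=p-l$.

For a gluon target, averaging over the two transverse polarizations gives the numerator

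$$R=(\not{p}_b+m)(\not{l}_\parallel+m)(\not{p}_b+m),$$

where $l_\parallel$ is $l$ without its transverse part. With $D=l_T^2+m^2$ we have $p_b^2-m^2=-D/\bar x$, and

$$\tfrac14{\rm Tr}[\not{n}R]=\frac{x^2+\bar x^2}{\bar x}D+2xm^2,\qquad \tfrac14{\rm Tr}R=-2m(D-m^2).$$

Integrating these with $a_sT_F\int dl_T^2\,\bar x/D^2$ gives $f$ and $e/x$ respectively.

For a $b$ quark target, the light-cone polarization sum gives

$$R=(\not{p}_b+m)(\not{v}-2m)(\not{p}_b+m),\qquad v=\frac{2}{\bar x}\left[(p\cdot l)\,n+l\right].$$

Now $D=l_T^2+\bar x^2m^2=2\bar x\,p\cdot l$, the measure is $a_sC_F\int dl_T^2\,\bar x/(2D^2)$, and

$$\tfrac14{\rm Tr}[\not{n}R]=\frac{2(1+x^2)}{\bar x^2}D-4xm^2,\qquad \tfrac14{\rm Tr}R=4m\left(\frac{D}{\bar x^2}-m^2\right).$$

In both cases $f$ has the usual splitting function. For $0<x<1$ we find

$$h_{b/g}=-m\,a_sT_F\int\frac{dl_T^2}{D},\qquad h_{b/b}=-m\,a_sC_F\,\bar x\int\frac{dl_T^2}{D}.\tag{7}$$

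The first result gives $-2mf\le h\le-mf$ at first order for any positive gluon density $g$, because $\frac12\le x^2+\bar x^2\le1$.

At one loop, the dependence on $x'$ is fixed by momentum conservation. In the gluon state the field $A_\perp$ must be an external gluon, so $x'=x-1$. In the quark state real emission has $x'=1$, and antisymmetry supplies the virtual term. Define

$$\tau=\int_{m_b^2}^{\mu^2}a_s\,d\ln\mu'^2=\frac{6}{23}\ln\frac{\alpha_s(m_b)}{\alpha_s(\mu)} .$$

The source in $\partial T/\partial\tau$ is then $m[\mathcal S(x,x')-\mathcal S(x',x)]$, where

$$\mathcal S=-T_F\,\theta(x)\theta(-x')\frac{g(x-x')}{x-x'}-C_F\,\theta(z)\theta(1-z)\,(1-z)\frac{f(x')}{|x'|},\qquad z=\frac{x}{x'}.\tag{8}$$

Negative fractions describe antiquarks, with $f(-x)=-f(x)$. The quark term agrees with Refs. [9,10].

### *3.2 Evolution Equation*

Let $N$ be even, and let $w(u_1,u_3)$ be a symmetric homogeneous polynomial of degree $N-2$ in the quark and antiquark momenta. The gluon momentum is $u_2=-u_1-u_3$. Define

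$$[w]=\frac14\int dx\,dx'\,(x-x')\,T(x,x')\,w(x,-x'),\qquad C_N=\frac{u_1^{N-1}+u_3^{N-1}}{u_1+u_3}.$$

Then $[C_N]$ is the Mellin moment $h_N=\int_0^1dx\,x^{N-1}h$. Taking moments of (8) and adding the known homogeneous kernel gives

$$\boxed{\frac{d[w]}{d\tau}=-\frac12[\mathcal Hw]+m\,s_g(w)\,g_N+m\,s_b(w)\,f_N,}\tag{9}$$

$$s_g(w)=-\frac{T_F}{2}\int_0^1du\,w(u,\bar u),\qquad s_b(w)=C_F\int_0^1dz\,(1-z)^2\,w(z,-1).$$

We take $\mathcal H=N_c\mathcal H_0-(2/N_c)\mathcal H_1$ from Ref. [11], where

$$\mathcal H_0=U_0^{12}+U_0^{23},\qquad \mathcal H_1=U_1^{12}+U_1^{23}+U_2^{13}.$$

Each $U$ acts on one pair of partons and is diagonal on Jacobi polynomials in the quark's share $t$ of the pair momentum. The weight is $t(1-t)^2$ for $U_0$ and $U_1$, and $t(1-t)$ for $U_2$. With $S_n=\sum_{i\le n}1/i$, the eigenvalues at degree $n$ are

$$U_0=S_{n+3}+S_n-\tfrac34,\qquad U_1=\frac{(-1)^n}{(n+1)(n+2)(n+3)},\qquad U_2=S_{n+1}-\tfrac34 .$$

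At $\mu=m_b$, the matrix elements of the bottom operators between light partons contain no large logarithms. At leading logarithmic accuracy we therefore have $[w]=f_N=0$ at $\tau=0$. For each $N$, Eq. (9) is a finite linear system. Together with (6), it determines all the leading logarithms with full color dependence.

### *3.3 Solution*

A single equation for $h_N$ is more convenient. It is known [8,9] that

$$\mathcal H_0C_N=\left(2S_N-\frac12-\frac1{N+1}\right)C_N .$$

We replace $\mathcal H_1$ by its value on the gluon source, $\delta_N=s_g(\mathcal H_1C_N)/s_g(C_N)$. To calculate this, we use the integral forms of the pair operators on a polynomial $F$:

$$(U_2F)(u)=\tfrac14F(u)+\tfrac12\int_0^1dv\,K(u,v)\,[F(u)-F(v)],$$

$$(U_1F)(t)=\int_0^1d\alpha\int_0^1dy\;\alpha^2y\;F\big(1-\alpha t-\alpha\bar t\,y\big).$$

Here $K(u,v)=v/[u(u-v)]$ for $v<u$, and $K(u,v)=K(\bar u,\bar v)$.

The first form gives $\int du\,U_2F=\int du\,F\,[-\frac34-\frac12\ln(u\bar u)]$. With $F=u^{N-1}+\bar u^{N-1}$, whose integral is $2/N$, it contributes $\frac12(S_N+1/N)-\frac34$ to $\delta_N$.

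In the second form, write $C_N=u_3^{N-2}(1-t^{N-1})/(1-t)$ and set $t=-u/\bar u$. Then

$$\begin{aligned}\int du\,U_1^{12}C_N&=\int du\,dy\,d\alpha\;\alpha y\,\frac{\bar u^{N-1}-(\bar\alpha\bar u+\alpha\bar y)^{N-1}}{y-u}\\&=\frac12\sum_{i=0}^{N-2}\frac1{N-1-i}\left[\frac1{(i+1)(i+2)}-\frac1{N(N+1)}\right]=\frac{S_{N-1}+N-1}{2N(N+1)} .\end{aligned}$$

The other quark–gluon pair gives the same. Adding the three contributions,

$$\delta_N=\frac{S_N}2-\frac14+\frac{S_N-1}{2(N+1)} .\tag{10}$$

The single equation is

$$\frac{dh_N}{d\tau}=-\gamma_Nh_N+m\,(K_g\,g_N+K_b\,f_N),\tag{11}$$

$$\gamma_N=N_c\left[S_N-\frac14-\frac1{2(N+1)}\right]-\frac{\delta_N}{N_c},\qquad K_g=-\frac{T_F}N,\qquad K_b=C_F\left[\frac12-\frac1{N(N+1)}\right].\tag{12}$$

It reproduces (9) exactly in three cases:

1. **To all orders when $\mathcal H_1$ is dropped**, which is the large-$N_c$ limit of the kernel.
2. **To all orders with full color for $N=2$**, where there is only one polynomial. Here $2\gamma_2=55/9$, as in Ref. [9].
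3. **Through order $\tau^2$ with full color for every even $N$**. At first order $[w]$ is proportional to $s_g(w)$, so the replacement of $\mathcal H_1$ by $\delta_N$ is exact at second order.

The remaining error can be examined at $N=4$. With $\Delta=(u_1+u_3)^2-2C_4$, one finds

$$\mathcal HC_4=\tfrac{49}5C_4+\tfrac19\Delta,\qquad \mathcal H\Delta=\tfrac{469}{45}C_4+\tfrac{136}9\Delta,\qquad s_g(\Delta)=0,\qquad s_b(\Delta)=-\tfrac{14}{15}.$$

This matrix has the same trace and determinant as that of Ref. [9]. Iterating (9) shows that the leading relative error of (11) is $0.042\,\tau^2$, about 0.1% at the scales used below.

To solve (11), write the leading order singlet solution as $g_N=\sum_\pm g_\pm e^{\lambda_\pm\tau}$. The usual twist-two kernels are

$$P_{qg}=T_F\frac{N^2+N+2}{N(N+1)(N+2)},\qquad P_{qq}=C_F\left[\frac32+\frac1{N(N+1)}-2S_N\right].$$

Since $m\propto e^{-2\tau}$, the ratio $h_N/m$ has homogeneous exponent $\omega=2-\gamma_N$. Define

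$$E[a,b]=\frac{e^{a\tau}-e^{b\tau}}{a-b},\qquad E[a,b,c]=\frac{E[a,b]-E[b,c]}{a-c}.$$

Integration gives $f_N=P_{qg}\sum_\pm g_\pm E[\lambda_\pm,P_{qq}]$ and

$$\boxed{h_N=m_b(\mu)\sum_\pm g_\pm\Big\{K_g\,E[\lambda_\pm,\omega]+K_bP_{qg}\,E[\lambda_\pm,P_{qq},\omega]\Big\}.}\tag{13}$$

This expression continues analytically in $N$, and its inverse Mellin transform gives $h(x)$.

## 4. The Interference in *W*-Gluon Fusion

### *4.1 Exact Calculation*

We now check the left–right term of (6), and the gluon source, without using twist-three operators. Consider $W^*(q)+g(p)\to t(p_t)+\bar b(l)$. The cross section for general vector and axial couplings is known [12], but the part we need has a short derivation.

Let $\nu_t=p\cdot p_t$, $\nu_b=p\cdot l$ and $\Sigma=\not{p}\not{\epsilon}$, with real gluon polarization $\epsilon$. The Dirac equation reduces the sum of the two diagrams to $\bar u\,X^\mu V\,v$, where

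$$X^\mu=J\gamma^\mu-\frac{\gamma^\mu\Sigma}{2\nu_b}-\frac{\Sigma\gamma^\mu}{2\nu_t},\qquad J=\frac{l\cdot\epsilon}{\nu_b}-\frac{p_t\cdot\epsilon}{\nu_t}.$$

The left–right term takes the mass from both spin sums. The terms linear in $J$ cancel in the trace. Using $\Sigma^2=0$ and $\Sigma\gamma^\nu\Sigma=-2p^\nu\not{p}$, we are left with

$$-4mM\,{\rm Re}(V_LV_R^*)\left[J^2g^{\mu\nu}+\frac{p^\mu p^\nu}{\nu_t\nu_b}\right].\tag{14}$$

This is exact in both masses. The second term comes entirely from interference between the $g\to b\bar b$ and $g\to t\bar t$ diagrams, and it is the origin of $Yh$ in (6).

The phase space is $d\zeta/8\pi$, with $\zeta=\nu_b/(p\cdot q)$. Put $\rho=(p+q)^2-M^2-m^2$, $\beta=(\rho^2-4M^2m^2)^{1/2}$ and $\Lambda=\ln[(\rho+\beta)/(\rho-\beta)]$. Then

$$\int\frac{d\zeta}{\nu_t\nu_b}=\frac{\Lambda}{(p\cdot q)^2},\qquad \int d\zeta\sum_\epsilon J^2=\frac{\rho\Lambda-2\beta}{(p\cdot q)^2}.$$

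For small $m$, with $z=(Q^2+M^2)/(2p\cdot q)$, both $\rho$ and $\beta$ tend to $2(1-z)\,p\cdot q$, and

$$\Lambda\to\ln\frac{\mu^2}{m^2}+\ell,\qquad \ell=\ln\frac{(Q^2+M^2)^2(1-z)^2}{z^2M^2\mu^2}.$$

Averaging over color and polarization, and folding with the gluon density, gives the $V_LV_R^*$ term of (6) with

$$h\to-m\,a_sT_F\int_\xi^1\frac{dz}z\,g(\xi/z)\,\Lambda,\qquad e\to-m\,a_sT_F\int_\xi^1\frac{dz}z\,g(\xi/z)\,2z(1-z)(\Lambda-2).\tag{15}$$

Both coefficients of $\ln(\mu^2/m^2)$ agree with Section 3.1.

### *4.2 Combining with the Resummed Result*

Adding (15), with $\Lambda$ replaced by $\ell$, to the resummed $h$ and $e$ gives a left–right term that contains all leading logarithms and the complete $O(\alpha_sm_b)$ contribution.

The procedure of Ref. [1] adds the $2\to2$ and $2\to3$ processes and subtracts the gluon splitting term. It is correct at first order in $\alpha_s$. However, the subtraction involves only $f$, so the dominant logarithm of the left–right term is left unresummed in the $2\to3$ process.

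## 5. Consequences for the *Wtb* Coupling and $V_{tb}$

The size of the interference is set by the ratio $r=-h/(mf)$. Expanding (13),

$$r_N=r_N^0\left[1+\frac\tau2\left(\omega-P_{qq}-\frac{K_b}{r_N^0}\right)+O(\tau^2)\right],\qquad r^0_N=\frac{(N+1)(N+2)}{N^2+N+2}.\tag{16}$$

The gluon density cancels to this order. We take $M=172.5$ GeV, $\mu=M/2$, $m_b(m_b)=4.18$ GeV, $\alpha_s(m_b)=0.225$ and $\alpha_s(\mu)=0.119$. Then $\tau=0.166$ and $m=3.0$ GeV, and (16) gives:

| $N$ | 1.5 | 2 | 3 | 4 |
|---|---|---|---|---|
| $r^0_N$ | 1.52 | 1.50 | 1.43 | 1.36 |
| $r_N$ | 1.59 | 1.55 | 1.46 | 1.38 |

For $N=2$ we can use (13) in full, with $\lambda_+=0$, $\lambda_-=-31/9$ and $g_+=16/31$. This gives $r_2=1.552$ for initial gluon momentum fractions between 0.40 and 0.50. Once the mass is taken at the hard scale, the remaining effect of evolution on $r$ is only a few percent.

Integrating (6) over $0\le Q^2\le\hat s-M^2$ gives

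$$\kappa=-\frac{4m_b(\mu)}{M}\,\langle r\,\phi\rangle,\qquad \phi=\frac{M^2\displaystyle\int dQ^2\,\frac{Y-\frac12(1-1/r)\,Q^2}{(Q^2+m_W^2)^2}}{\displaystyle\int dQ^2\,\frac{\hat s(\hat s-M^2)}{(Q^2+m_W^2)^2}} .\tag{17}$$

The average is weighted by the Standard Model cross section. For a light antiquark, the denominator contains $\hat u(\hat u-M^2)$ instead. The integrals are elementary, and at high energy

$$\phi\to\frac1{1-y}+\frac{y\ln y}{(1-y)^2},\qquad y=\frac{m_W^2}{M^2}.$$

For $r=1.55$ the values are:

| $\sqrt{\hat s}$ (GeV) | 250 | 400 | 1000 | $\infty$ |
|---|---|---|---|---|
| $\phi$, light quark | 0.65 | 0.71 | 0.73 | 0.74 |
| $\phi$, light antiquark | 0.92 | 0.85 | 0.77 | 0.74 |

Both $r$ and $\phi$ vary slowly, so we estimate the average from representative values. We have not integrated over fitted parton distributions, and the hadronic numbers below are estimates.

At first order, with $r=1.5$ and the masses $m_b=4.8$ GeV and $M=175$ GeV of Ref. [4], Eq. (17) gives $\kappa\simeq-0.165\langle\phi\rangle\simeq-0.12$. This accounts for the values $-0.117$ and $-0.126$ found there, although their transverse momentum cut makes the comparison approximate. It also explains the larger magnitude for antitop production, whose main channel $d\bar b\to u\bar t$ has the light antiquark form.

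For the resummed result we take $N\simeq2$ and $\phi\simeq0.75$ at the LHC. At the Tevatron, where the gluon density falls more steeply, we take $N\simeq4$ and $\phi\simeq0.7$. Then

$$\kappa\simeq-0.08\ \ \text{(LHC)},\qquad \kappa\simeq-0.07\ \ \text{(Tevatron)}.$$

Varying $\mu$ from $M/4$ to $M$ changes $mr$ by about 5%. The next-to-leading logarithms have not been summed, and we expect them to be of relative size $1/\ln(\mu^2/m_b^2)\simeq1/6$.

With $\kappa_2\simeq0.93$ for top production at the LHC [4], the linear term in (1) exceeds the quadratic one for real $|A_r|\lesssim0.09$. For a given measured t-channel cross section, a calculation with a massless $b$ lowers the extracted $|V_{tb}|$ by 1.2% at either sign of $A_r=\pm0.16$. With the resummed interference, the decrease is about 0.5% for $A_r=+0.16$ and 1.8% for $A_r=-0.16$. The t-channel rate is therefore sensitive to the sign of the right-handed coupling, and Eqs. (6) and (13) supply this dependence for use with the higher-order massless results.
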